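\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{\bf Asymptotic self-similarity, blow-up sets and symmetry breaking for a quasilinear diffusion equation with spatially inhomogeneous reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the behavior near the blow-up time of compactly supported solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,T),
$$
with $1<p<m$ and $\sigma>0$. In this whole range, every radial solution, and every solution if $N=1$, \emph{converges to a self-similar profile}. This solves an open problem of Ferreira, Iagar and S\'anchez. We also prove, for all but finitely many $\sigma$, their conjecture that radial solutions blow up \emph{either everywhere or only at infinity}. Without any symmetry, all solutions blow up everywhere if $\sigma$ is small, and only at infinity if $\sigma$ is large. Finally, we show that \emph{radial symmetry breaks}: every radial profile vanishing at the origin is unstable, and for large $\sigma$ there are self-similar solutions \emph{supported in cones of aperture $O(1/\sigma)$}.
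\end{abstract}

\section{Introduction}

This paper is concerned with the way in which blow-up takes place in the Cauchy problem
\begin{subequations}
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,T),
\end{equation}
\begin{equation}\label{ic}
u(x,0)=u_0(x), \qquad x\in\real^N,
\end{equation}
\end{subequations}
where $N\geq1$, $1<p<m$, $\sigma>0$ and
\begin{equation}\label{icond}
u_0\in C(\real^N) \ \text{has compact support}, \qquad u_0\geq0, \qquad u_0\not\equiv0.
\end{equation}
Iagar, Latorre and S\'anchez \cite{ILS} proved that this problem is well posed, that its solution blows up at a finite time $T$, and that the support is compact for $t<T$ but is not localized as $t\to T$. Two effects then compete. Diffusion tends to carry large values of $u$ to the whole space, while the weight favors growth far from the origin. Three questions arise:
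\begin{itemize}
\item Does $u$ take a definite shape as $t\to T$?
\item What is the blow-up set $B(u)$, that is, the set of points of $\real^N$ near which $u$ is unbounded?
\item Does $u$ become radially symmetric, as it does when $\sigma=0$?
\end{itemize}

Let us review what is known. For $\sigma=0$ blow-up is global \cite[Chapter IV]{S4}, and Galaktionov \cite{G97} proved convergence to a self-similar profile in dimension one. His proof uses a two-parameter family of self-similar solutions, which is not available once translation invariance is lost. For $\sigma=0$ and $p=m$, the limit is a finite sum of radial bumps \cite{CdPE02}. For unbounded weights, the local theory goes back to \cite{AdB91}, while critical exponents and rates for $p>m$ are found in \cite{Su02, AT05}.

In our range the self-similar solutions are $(T-t)^{-\alpha}f(x(T-t)^{\beta})$, with
\begin{equation}\label{exp}
\alpha=\frac{\sigma+2}{L}, \qquad \beta=\frac{m-p}{L}, \qquad L=\sigma(m-1)+2(p-1).
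\end{equation}
Those with a radial, compactly supported profile were studied in \cite{IS21, ILSp}. They always exist, and as $y\to0$ one of the following holds:
\begin{equation}\label{types}
f(0)>0, \qquad f(y)\sim c(m,N)|y|^{2/(m-1)}, \qquad f(y)\sim K|y|^{\gamma}, \quad \gamma:=\frac{\sigma+2}{m-p}.
\end{equation}
Only the first behavior occurs for small $\sigma$, and only the last one for large $\sigma$.

The closest work on general solutions is by Ferreira, Iagar and S\'anchez \cite{FIS}. For radial data, they showed that $\|u(t)\|_{\infty}$ is of order $(T-t)^{-\alpha}$ and that the support has radius $O((T-t)^{-\beta})$, and they obtained conditional results on $B(u)$. They left three open problems: to prove that $B(u)$ is either $\real^N$ or empty, to decide which case occurs when $u_0(0)>0$, and to prove convergence to a self-similar solution. We know of no results on these questions for non-radial data.

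\medskip

\noindent\textbf{Main results.} We use the self-similar variables
$$
v(y,s)=(T-t)^{\alpha}u(x,t), \qquad y=x(T-t)^{\beta}, \qquad s=-\ln(T-t),
$$
in which Eq. \eqref{eq1} reads
\begin{equation}\label{eqv}
\partial_sv=\Delta v^m+\beta y\cdot\nabla v-\alpha v+|y|^{\sigma}v^p.
\end{equation}

\begin{definition}[Solutions and profiles]
Solutions are continuous functions satisfying the equation in the sense of distributions. A \emph{profile} is a non-negative, non-trivial, compactly supported stationary solution to Eq. \eqref{eqv} in $\real^N$. It need not be radial.
\end{definition}

Our first theorem solves the third problem of \cite{FIS}, with no restriction on the exponents or on the shape of the radial datum.

\begin{theorem}[Convergence to a self-similar profile]\label{th.conv}
Let $u_0$ satisfy \eqref{icond}. If $N\geq2$, assume that $u_0$ is radial. Then there is a profile $f$ such that
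$$
\lim_{t\to T}\ \sup_{x\in\real^N}\left|(T-t)^{\alpha}u(x,t)-f\big(x(T-t)^{\beta}\big)\right|=0.
$$
Moreover, $(T-t)^{\beta}\sup\{|x|:u(x,t)>0\}\to\sup\{|y|:f(y)>0\}$.
\end{theorem}

We neither use nor claim uniqueness of the profile. The next theorem addresses the other two problems, and its first part needs no symmetry.

\begin{theorem}[Blow-up sets]\label{th.sets}
There are $0<\sigma_0<\sigma_1$ and a finite set $\Sigma\subset[\sigma_0,\sigma_1]$, depending only on $m$, $p$, $N$, such that the following holds for every $u_0$ as in \eqref{icond}.

(a) If $\sigma<\sigma_0$, then $B(u)=\real^N$. In fact, there is $c>0$ such that $u(x,t)\geq c(T-t)^{-\alpha}$ for $|x|\leq c(T-t)^{-\beta}$ and $t$ close to $T$. If $\sigma>\sigma_1$, then $u$ blows up only at infinity, and for some $C>0$
\begin{equation}\label{locbound}
u(x,t)\leq C(1+|x|)^{\gamma}, \qquad (x,t)\in\real^N\times(0,T).
\end{equation}

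(b) Let $\sigma\notin\Sigma$, let $u_0$ be radial and let $f$ be given by Theorem \ref{th.conv}. If $f(0)>0$, then $B(u)=\real^N$. If $f(0)=0$, then \eqref{locbound} holds and $u(x,T)\sim K|x|^{\gamma}$ as $|x|\to\infty$, with $K$ as in \eqref{types}.
\end{theorem}

The set $\Sigma$ consists of the exponents admitting a radial profile with the second behavior in \eqref{types}. For these exponents, the dichotomy remains open for solutions converging to that profile.

One might expect radial profiles to describe non-radial solutions too. Our last two theorems show that this is false. We write $x^*=(-x_1,x_2,\dots,x_N)$.

\begin{theorem}[Instability of radial profiles]\label{th.inst}
Let $\sigma>0$ and let $f$ be a radial profile with $f(0)=0$. Let $u_0$ satisfy \eqref{icond} and
\begin{equation}\label{tilt}
u_0(x)>u_0(x^*) \qquad \text{whenever } x_1>0 \text{ and } u_0(x)+u_0(x^*)>0.
\end{equation}
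Then $v(s)$ does not converge uniformly to $f$ as $s\to\infty$.
\end{theorem}

Condition \eqref{tilt} holds for all data supported in $\{x_1\geq0\}$. It also holds for every radial datum multiplied by $1+\eps\tanh x_1$, with $0<\eps<1$. For $\sigma>\sigma_1$ all profiles vanish at the origin, so these solutions converge to no radial profile at all.

\begin{theorem}[Profiles supported in narrow cones]\label{th.cone}
Let $N\geq2$. There are $\sigma_2$ and $\Theta$, depending only on $m$, $p$, $N$, such that for every $\sigma>\sigma_2$ there is a profile supported in the cone of vectors making an angle at most $\Theta/\sigma$ with $e_1$. Consequently, given any finite set of directions with mutual angles larger than $2\Theta/\sigma$, the sum of the correspondingly rotated copies of this profile is again a profile.
\end{theorem}

Thus a compactly supported solution may blow up at infinity in prescribed narrow cones, and vanish outside them up to the time $T$. Whether every non-radial solution converges to some profile when $N\geq2$ remains open.

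Sections \ref{sec.est} and \ref{sec.ode} contain the tools. In particular, Section \ref{sec.est} extends the rates of \cite{FIS} to non-radial data and controls their dependence on $\sigma$. The four theorems are then proved in order, one in each of the remaining sections.

\section{A priori estimates}\label{sec.est}

For later use in Section \ref{sec.cone}, we replace $|x|^{\sigma}$ in this section by
\begin{equation}\label{weight}
h(x)=|x|^{\sigma}\left(1+\eps\frac{x_1}{|x|}\right), \qquad 0\leq\eps\leq\frac12.
\end{equation}
The constants $c_i$, $C_i$, $\rho_0$, $R_0$ depend only on $m$, $p$, $N$. We set
$$
k=\frac{2}{m-1}, \qquad \nu=\frac{p-1}{m-1}, \qquad \mu=\alpha+N\beta,
$$
and note that
$$
(m-1)\alpha=1+2\beta, \qquad \gamma=\frac{\alpha}{\beta}, \qquad \beta\sigma<1, \qquad \frac1{m-1}<\alpha<\frac1{p-1}.
$$
In particular, $\beta$ is comparable to $1/(\sigma+2)$. We use two groups of standard facts.

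\smallskip

(S1) The comparison principle holds in bounded cylinders \cite{ACP, Su02, V}. Hence it holds for functions with bounded supports, and in regions with a continuously moving boundary on which the inequality is strict. The Cauchy problem is locally well posed in the class of bounded solutions with bounded support. We denote by $T$ the maximal existence time in this class. It is finite by \cite{ILS} and comparison.

(S2) Bounded families of solutions to $u_t=\Delta u^m+F$, with $F$ uniformly bounded, are equicontinuous away from the parabolic boundary \cite{DiB}. Where it is positive, a solution to our equation is classical, and for $x\neq0$ it is smooth and analytic in $x$ \cite{Fr}.

\smallskip

We also use the homogeneity argument of B\'enilan and Crandall \cite{BC}. Since $p<m$, the function $\lambda u(x,\lambda^{m-1}t)$ is a supersolution for $\lambda>1$, so it lies above $u$. Hence
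\begin{equation}\label{mono}
t^{1/(m-1)}u(x,t) \ \text{is non-decreasing in } t, \qquad \Delta u^m+hu^p\geq-\frac{u}{(m-1)t},
\end{equation}
the inequality holding in distributions at each fixed time. If $\Delta u_0^m+hu_0^p\geq0$, then $u_t\geq0$ by comparison and the right hand side may be replaced by zero. The same is true for self-similar solutions, by sending the initial time to $-\infty$. Thus, for every profile $f$,
\begin{equation}\label{star}
\lambda\mapsto\lambda^{-\gamma}f(\lambda y) \quad \text{is non-increasing on } (0,\infty).
\end{equation}

\begin{lemma}\label{lem.upper}
Assume that $\Delta u_0^m+hu_0^p\geq-\kappa u_0$ with $\kappa\geq0$, and set $\lambda=1/T+(\sigma+2)^2\kappa$. Then
$$
hu_0^{p-1}\leq C\lambda, \qquad u_0\leq C\beta^{k}\lambda^{\alpha}, \qquad C=C(m,p,N).
$$
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$, $p$, $N$. Let $M=\max u_0$ and define $\varrho$, $A_1$, $A$ by
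$$
\varrho^{\sigma+2}=\frac{(\sigma+2)^2}{10}M^{m-p}, \qquad A_1=\varrho^{\sigma}M^{p-1}, \qquad A=\max_{|x|\geq\varrho}|x|^{\sigma}u_0^{p-1}.
$$
Since $A_1\geq c(\sigma+2)^2M^{1/\alpha}$, it suffices to bound $A_1$ and $A$ by $C\lambda$. The function
$$
u_0^m+\frac{2M^p|x|^{\sigma+2}}{(\sigma+2)(\sigma+N)}+\frac{\kappa M|x|^2}{2N}
$$
is subharmonic. If $A_1\geq\lambda$, its last two terms add up to less than $M^m/2$ on $|x|=\varrho$. By the maximum principle, $u_0^m\geq M^m/2$ at some point with $|x|\geq\varrho$, and so $A\geq A_1/2$. Thus in all cases $A_1\leq\max\{\lambda,2A\}$. We may therefore assume that $A\geq\lambda$, and then $|x|^{\sigma}u_0^{p-1}\leq2A$ in $\real^N$.

Let $A$ be attained at $x_0$. Put $K=u_0(x_0)$ and $\ell^2=K^{m-1}/A$. Since $K\leq M$ and $|x_0|\geq\varrho$, we have $\ell\leq4|x_0|/(\sigma+2)$. The function $w(z,t)=K^{-1}u(x_0+\ell z,t/A)$ solves
$$
w_t=\Delta w^m+\tilde hw^p, \quad 0<t<AT, \qquad \tilde h(z)=|x_0|^{-\sigma}h(x_0+\ell z).
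$$
For $|z|\leq1/8$, the ratio $|x_0+\ell z|^{\sigma}/|x_0|^{\sigma}$ lies in $[1/2,2]$. Hence, in this ball and at $t=0$, we have $\tilde h\leq4$, $w^{p-1}\leq4$ and $\Delta w^m\geq-C$. As $w(0,0)=1$, the mean value inequality gives $\int_{B(0,1)}w(z,0)\,dz\geq c$.

Now $w$ lies above the solution to the porous medium equation with the same datum. The Aronson--Caffarelli inequality \cite{AC} therefore gives
$$
\int_{B(z,2)}w(\cdot,0)\leq C\left(t^{-1/(m-1)}+t^{N/2}w(z,t)^{1+N(m-1)/2}\right).
$$
So there are constants $t_1,\eta>0$ such that either $AT\leq t_1$, and we are done, or $w(\cdot,t_1)\geq\eta$ in $B(0,1)$.

In the half-space $\{z\cdot x_0>0\}$ we have $\tilde h\geq1/2$. We place there a subsolution of the kind used in \cite[Chapter IV]{S4}. Let
$$
\beta_0=\frac{m-p}{2(p-1)}, \qquad \phi(y)=1-\left|\frac y\rho-\frac{2x_0}{|x_0|}\right|^2, \qquad g=D\phi_+^{1/(m-1)}.
$$
Then $g^m\in C^1$ and, where $\phi>0$,
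$$
\Delta g^m+\beta_0y\cdot\nabla g-\frac{g}{p-1}+\frac{g^p}{2}\geq\frac g\phi\left[\frac{D^{m-1}}{\rho^2}(c-C\phi)-C+\frac{D^{p-1}}{2}\phi^{1+\nu}\right].
$$
This is non-negative if we first fix $D^{m-1}/\rho^2$ large and then take $D$ large. Hence $(\tau-t)^{-1/(p-1)}g(z(\tau-t)^{\beta_0})$ is a subsolution blowing up at time $\tau$. For a large constant $\tau$, it starts below $w(\cdot,t_1)$. Therefore $AT\leq t_1+\tau$.
\end{proof}

We apply the lemma to $u(t)$, using \eqref{mono}. This yields $s_0$ such that
\begin{equation}\label{upper}
hv^{p-1}\leq C_0, \qquad v^{m-1}\leq C_0\beta^2, \qquad \text{for } s\geq s_0.
\end{equation}
If $u_t\geq0$, then \eqref{upper} holds from the initial time on. The next lemma controls the free boundary. We set $c_1=(m-1)/(4m)$.

\begin{lemma}\label{lem.front}
Let $\rho,\ell>0$ satisfy $4(m-1)C_0\ell\leq\beta\rho$. Let $s_0\leq s_1<s_2\leq\infty$ and assume that $v^{m-1}<c_1\beta\rho\ell$ for $|y|\geq\rho$, $s\in[s_1,s_2)$. Given $R_1\geq\rho+\ell$, set
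$$
R(s)=\max\{\rho+\ell,\ R_1-\beta\rho(s-s_1)/2\}.
$$
If the inequality $v^{m-1}\leq c_1\beta\rho(R(s)-|y|)_+$ holds in $\{|y|\geq\rho\}$ at $s=s_1$, then it holds there for all $s\in[s_1,s_2)$. For $N=1$, the same is true on each half-line separately.
\end{lemma}

\begin{proof}
By \eqref{upper}, $v$ is a subsolution to $v_s=\Delta v^m+\beta y\cdot\nabla v+C_0v$. Let $Q=c_1\beta\rho(R(s)-|y|)_+$. For $R(s)-\ell<|y|<R(s)$ we have $\Delta Q\leq0$, and thus
$$
mQ\Delta Q+\frac{m}{m-1}|\nabla Q|^2+\beta y\cdot\nabla Q+(m-1)C_0Q\leq c_1(\beta\rho)^2\left(\frac14-1+\frac14\right)\leq Q_s.
$$
Hence $Q^{1/(m-1)}$ is a supersolution for $|y|>R(s)-\ell$. Since $v^{m-1}<Q$ for $\rho\leq|y|\leq R(s)-\ell$, comparison applies.
\end{proof}

\begin{proposition}\label{prop.rates}
For all large $s$, in addition to \eqref{upper}, we have
\begin{equation}\label{lower}
\supp v(s)\subset\overline{B(0,R_0)}, \qquad \|v(s)\|_{\infty}^{p-1}\geq\frac{\alpha}{2R_0^{\sigma}}.
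\end{equation}
In particular, all profiles satisfy \eqref{upper} and \eqref{lower}.
\end{proposition}

\begin{proof}
Take $\rho_0^2=8(m-1)C_0^2/c_1$ and $\ell_0=2C_0\beta/(c_1\rho_0)$. Fix $R_0$ such that $R_0\geq\rho_0+\ell_0$ for all $\sigma$. Lemma \ref{lem.front}, with $\rho_0$, $\ell_0$ and a large $R_1$, gives the inclusion for $s$ beyond some $s_1$.

Suppose that the lower bound fails at some $s\geq s_1$. Comparison with the equation $V'=-\alpha V+2R_0^{\sigma}V^p$ gives $v=O(e^{-\alpha s})$, so $u$ is bounded. Then $hu^{p-1}=O((T-t)^{-\beta\sigma})$, which is integrable in time. Thus $u$ lies below a bounded multiple of a compactly supported solution to the porous medium equation, evaluated at bounded times. Its support stays bounded, contradicting the maximality of $T$.
\end{proof}

By (S2), every sequence $s_n\to\infty$ has a subsequence along which $v(\cdot,s_n+\cdot)$ converges, uniformly on bounded time intervals. The limit solves the rescaled equation and satisfies \eqref{upper} and \eqref{lower} for all $s\in\real$. We call it a \emph{limit orbit} of $v$.

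Our last estimate shows that smallness near $y=0$ improves by itself.

\begin{lemma}\label{lem.inner}
There is $c_2>0$ with the following property. Let $0<q\leq1/\beta$, $0<\delta\leq c_2(1+q)^{-2}$ and $0<\xi_0\leq1/2$. If $v^{m-1}<\delta\xi_0^2/2$ for $|y|\leq\xi_0$ and $s\geq s_1$, then in the same region
\begin{equation}\label{inner}
v^{m-1}\leq\delta\xi_0^{-q}\xi^{2+q}, \qquad \xi:=\left(|y|^2+\xi_0^2e^{-2\beta(s-s_1)}\right)^{1/2}.
\end{equation}
If moreover $q=1/\beta$, then \eqref{locbound} holds.
\end{lemma}

\begin{proof}
Let $\varrho=(|x|^2+\xi_0^2e^{2\beta s_1})^{1/2}$, so that $\xi=\varrho(T-t)^{\beta}$. Set
$$
Q=\frac{\delta\varrho^2}{D}, \qquad D=T-t+\xi_0^q\varrho^{-q}(T-t)^{1-q\beta}.
$$
Since $D_t\leq-1$, we have $Q_t\geq Q/D$. Differentiating in $x$ gives
$$
Q|\Delta Q|+|\nabla Q|^2\leq C(N)(1+q)^2\delta\,Q/D.
$$
As $\sigma+2\nu=(1-\nu)/\beta$, we also have $DhQ^{\nu}\leq2\delta^{\nu}(\varrho^{1/\beta}D)^{1-\nu}\leq4\delta^{\nu}$ when $\xi\leq1$. Hence, if $c_2$ is small,
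$$
Q_t>mQ\Delta Q+\frac{m}{m-1}|\nabla Q|^2+(m-1)hQ^{1+\nu} \qquad \text{for } |y|\leq\xi_0,\ s\geq s_1.
$$
So $Q^{1/(m-1)}$ is a supersolution in this region. In self-similar variables, $Q$ becomes $\delta\xi^2/(1+(\xi_0/\xi)^q)$. This is at least $\delta\xi_0^2/2$ on the parabolic boundary, where $\xi\geq\xi_0$, and \eqref{inner} follows by comparison.

For $q=1/\beta$ we have $2+q=(m-1)\gamma$, so \eqref{inner} reads $u\leq C\varrho^{\gamma}$. The same bound holds for $|y|\geq\xi_0$ because $v$ is bounded.
\end{proof}

\section{Profiles depending on one variable}\label{sec.ode}

Until Section \ref{sec.cone}, the weight is again $|x|^{\sigma}$. We let $r=|y|\in I:=(0,\infty)$ if $N\geq2$, and $r=y\in I:=\real$ if $N=1$. For a stationary solution $g(r)$ to Eq. \eqref{eqv}, put $G=g^m$ and $J=r^{N-1}(G'+\beta rg)$. These are $C^1$ functions satisfying
\begin{equation}\label{ode}
G'=r^{1-N}J-\beta rg, \qquad J'=r^{N-1}(\mu g-|r|^{\sigma}g^p).
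\end{equation}
A zero of $g$ at an end of a positivity interval is called \emph{transversal} if $J\neq0$ there, and an \emph{interface} if $J=0$.

The local behaviors in the next two lemmas were found in \cite{IS21, ILSp}. We give direct proofs, because we also need the uniqueness statements and the global bound \eqref{Xbound}.

\begin{lemma}\label{lem.interf}
Let $R>0$ be an interface of $g$. Then $R$ is the right end of the positivity interval, and it determines $g$ on this interval. If $\rho^{\sigma}g^{p-1}(\rho)\leq\mu$ for $\rho\in[r,R]$, then
\begin{equation}\label{interf}
\left|\frac{G'(r)}{g(r)}+\beta r\right|\leq\mu\left(\frac Rr\right)^{N-1}(R-r).
\end{equation}
\end{lemma}

\begin{proof}
If $R$ were a left end, there would be points $r\downarrow R$ with $g(r)=\max_{[R,r]}g>0$. At these points $G'\geq0$, so \eqref{ode} gives $\beta r\leq\mu(r-R)$, which is impossible.

Let $P=mg^{m-1}/(m-1)$. By \eqref{ode},
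$$
P'(r)=\frac{G'(r)}{g(r)}=-\beta r-\int_r^R\left(\frac\rho r\right)^{N-1}\frac{g(\rho)}{g(r)}\left(\mu-\rho^{\sigma}g^{p-1}(\rho)\right)d\rho.
$$
Under the stated condition $g$ is decreasing, and \eqref{interf} follows. In particular $P\sim\beta R(R-r)$.

For two such solutions, $d=\sup_{(R-\delta,R)}|\ln(g_1/g_2)|$ is thus small when $\delta$ is small. The formula above gives $|P_1'-P_2'|\leq Cd(R-r)$, whence $d\leq C\delta d$. So $d=0$ for small $\delta$.
\end{proof}

Let $f$ be a radial profile, or any profile if $N=1$. By \eqref{star}, the set $\{r>0:f(r)>0\}$ is an interval $(0,R(f))$. When $N=1$ it may be empty, and then $R(f)=0$. By Lemma \ref{lem.interf}, $R(f)$ determines $f$ on $[0,\infty)$. If $R(f)>0$, then \eqref{star} also allows us to define
$$
K(f)=\lim_{r\downarrow0}r^{-\gamma}f(r)\in(0,\infty].
$$

As in \cite{ILSp}, we use the variables $X=mf^{m-1}/r^2$, $Y=(f^m)'/(rf)$ and $Z=r^{\sigma}f^{p-1}$. Let $Y_*=1/(N(m-1)+2)$ and $X_*=Y_*/k$. With a dot standing for $r\,d/dr$, we have
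\begin{equation}\label{syst}
\begin{split}
\dot X&=(m-1)Y-2X, \qquad \dot Z=Z\big(\sigma+(p-1)Y/X\big),\\
\dot Y&=(N+k)(Y_*-Y)-Z+(\beta+Y)(k-Y/X).
\end{split}
\end{equation}
At the equilibrium $P_2=(X_*,Y_*,0)$, the $(X,Y)$ block of the linearization has negative trace and determinant $2(N+k)$. The third eigenvalue is $\sigma+(p-1)k>0$. Hence exactly one orbit $\Gamma_{\sigma}$ leaves $P_2$ into $\{Z>0\}$.

\begin{lemma}\label{lem.origin}
Let $f$ be as above, with $f(0)=0$ and $R(f)>0$. Then $f'>0$ for small $r>0$, and
\begin{equation}\label{Xbound}
mf^{m-1}(r)\leq X_*r^2 \qquad \text{for all } r>0.
\end{equation}
Moreover, $K(f)=\infty$ if and only if the orbit of $f$ is $\Gamma_{\sigma}$, and $K(f)$ determines $f$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
At a critical point near the origin, $(f^m)''=(\alpha-Z)f>0$. Since $f(0)=0$, this forces $f'>0$ for small $r$. Also $J(0)=0$: if $N\geq2$ because $f$ is bounded, and if $N=1$ because $f^m$ has a minimum at the origin. So \eqref{ode} gives $0<Y\leq\alpha/N$ near $r=0$, while $Y\to-\beta$ as $r\to R(f)$. Since $f(0)=0$, the function $kX$ is an average of $Y$:
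\begin{equation}\label{average}
kX(r)=\frac{2}{r^2}\int_0^r\rho Y(\rho)\,d\rho.
\end{equation}
Let $\overline Y=\sup Y\in(0,\infty)$, and take a sequence along which $Y\to\overline Y$ and $\dot Y\to0$. As $kX\leq\overline Y$, the last equation in \eqref{syst} gives $\overline Y\leq Y_*$. This proves \eqref{Xbound}.

Suppose that $\liminf_{r\to0}X=0$. Then Lemma \ref{lem.inner} applies to $f$ with $q=1/\beta$ and a suitable $\xi_0$, and gives $K(f)<\infty$. (If $N=1$, we apply it to the profile $f\chi_{\{r>0\}}$.)

Suppose instead that $\liminf_{r\to0}X>0$, so that $K(f)=\infty$. Let $\underline Y=\liminf_{r\to0}Y$, and take a sequence $r\to0$ along which $Y\to\underline Y$ and $\dot Y\to0$. By \eqref{average}, $\liminf kX\geq\underline Y$, so \eqref{syst} gives $\underline Y\geq Y_*$. Thus the orbit tends to $P_2$ as $r\to0$, and it is $\Gamma_{\sigma}$. This orbit determines $f$, since $(X,Z)$ determines $(r,f)$.

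Finally, let $K(f_1)=K(f_2)<\infty$, so that $d=f_1-f_2=o(r^{\gamma})$. Write $f_1^m-f_2^m=ad$ and $r^{\sigma}(f_1^p-f_2^p)=bd$. On a short interval $(0,\delta]$, the difference quotient $a$ is non-decreasing and $0\leq b\leq\mu$. If $d\not\equiv0$ there, then $|d|/r^{\gamma}$ attains a positive maximum $E$ at some $r_1\in(0,\delta]$, say with $d(r_1)>0$. Then $(ad)'(r_1)\geq0$, and
$$
\beta Er_1^{N+\gamma}\leq(J_1-J_2)(r_1)=\int_0^{r_1}r^{N-1}(\mu-b)d\,dr<\frac{\mu E}{N+\gamma}r_1^{N+\gamma}.
$$
This is absurd, because $\mu=\beta(N+\gamma)$.
\end{proof}

\section{Convergence to a self-similar profile}\label{sec.conv}

We prove Theorem \ref{th.conv} by counting intersections with stationary solutions. This method has its roots in \cite{Ze, Ma}. See \cite{DM} for problems on the line, and \cite{LZ, Zh} for porous medium equations with an autonomous reaction. Our difficulties are the degeneracy and the lack of information on the profiles. We avoid them by showing that a non-stationary limit orbit is tangent to an \emph{open set} of solutions to \eqref{ode}, so that it suffices to compare $v$ with a generic one.

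Solutions may change sign in this section, the powers being extended as odd functions. We need the following form of the classical Sturm property (see \cite[Chapter IV]{S4} and \cite{G04}).

\begin{lemma}\label{lem.sturm}
Let $u_1(r,t)$, $u_2(r,t)$ solve Eq. \eqref{eq1} near the region between two continuous curves $r_1(t)<r_2(t)$, $t_1\leq t\leq t_2$. Assume that each curve has one of these properties: $u_1\neq u_2$ along it; $u_1=u_2=0$ near it; $N\geq2$ and it is the axis $r=0$. Then every finite alternating sequence of signs taken by $u_1-u_2$, from left to right, at time $t_2$ is also taken at time $t_1$.
\end{lemma}

\begin{proof}
After splitting the time interval, we may assume that the curves are vertical. Approximate the equation by smooth, uniformly parabolic ones. Approximate $u_1$, $u_2$ on the parabolic boundary by smooth data whose difference is positive (negative) only where $u_1-u_2$ is. The difference of the resulting classical solutions solves a linear parabolic equation. By the maximum principle, each point where it is not zero is joined to the parabolic boundary by a path on which it keeps its sign. Paths of opposite signs cannot cross. So an alternating sequence taken at time $t_2$ is also taken by $u_1-u_2$ along the parabolic boundary. It is then taken at time $t_1$, because the sign is constant on each lateral side. Finally, the approximations converge uniformly to $u_1$, $u_2$, by equicontinuity \cite{DiB} and uniqueness.
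\end{proof}

In particular, the number of sign changes cannot increase. If it is finite at some time, the whole sequence of signs is eventually constant. Finiteness is not automatic, and it is the object of the next lemma. By an \emph{arc} we mean a solution to \eqref{ode} on a maximal positivity interval $(r_-,r_+)\subset I$. The system has at most linear growth, so an end of an arc lying in $I$ is a transversal zero or an interface.

\begin{lemma}\label{lem.finite}
Let $u_0$ be as in Theorem \ref{th.conv}. All arcs $g$ outside a countable set have the following property. For all large integers $n$, the sign changes of $v(\cdot,n)-g$ in $(r_-,r_+)$ do not accumulate at any point $r_*\neq0$. Nor do they accumulate at $r_*=0$ if $g$ has a finite positive limit there.
\end{lemma}

\begin{proof}
At an accumulation point, $v(r_*,n)=g(r_*)$. We show that each of three cases leaves only countably many arcs.

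Assume first that $g(r_*)>0$. If $r_*\neq0$, then $v(\cdot,n)=g$ near $r_*$ by analyticity. So, whether or not $r_*=0$, the functions $g$ and $v(\cdot,n)$ have the same Cauchy data at a rational point where they are positive. These data determine $g$.

Assume next that $r_*\neq0$ is a transversal zero. By \eqref{mono}, the function $r^{N-1}(v^m)_r(r,n)+Cr^N$ is non-decreasing for some $C$. Hence $v^m(\cdot,n)$ has one-sided derivatives, which differ only at countably many points. One of them equals $G'(r_*)\neq0$ at the minimum point $r_*$, so $r_*$ is one of those points. Thus $(r_*,J(r_*))$ belongs to a countable set. This pair determines $g$, as is seen by taking $G$ as the independent variable in \eqref{ode}.

Assume finally that $r_*$ is an interface, say $r_*>0$. For large $n$, the radius $r_*e^{\beta n}$ lies beyond the support of $u_0$. By \eqref{mono}, $u$ vanishes at this radius up to the time corresponding to $s=n$. By comparison, it vanishes beyond it too. Hence $r_*$ is the right edge of the support of $v(\cdot,n)$, and this determines $g$ by Lemma \ref{lem.interf}.
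\end{proof}

\begin{proof}[Proof of Theorem \ref{th.conv}]
\textbf{Step 1. Choice of a generic tangent arc.} Suppose that a limit orbit $V=\lim v(\cdot,s_n+\cdot)$ is not stationary. Then $V>0$ and $V_s\neq0$ at some point. After a time shift, and a reflection if $N=1$, we may take it to be $(r_0,0)$ with $r_0>0$.

For $(r,s)$ near $(r_0,0)$, let $g$ be the arc tangent to $V(\cdot,s)$ at $r$. Subtracting the equations, we get at the point of tangency
\begin{equation}\label{tangent}
mV^{m-1}(V_{rr}-g'')=V_s.
\end{equation}
At $(r_0,0)$, the map $(r,s)\mapsto(g(r_0),g'(r_0))$ has partial derivatives $(0,V_{rr}-g'')$ and $(V_s,V_{rs})$. They are independent by \eqref{tangent}. So the data $(G,J)(r_0)$ of the tangent arcs cover an open subset of the plane.

The arcs through $r_0$ that have $r_-=0$ and are bounded near $r=0$ form a null set in this plane. Indeed, as $r\to0$ they satisfy $G=O(r)$, $J=O(1)$ if $N=1$, and $G=O(1)$, $J=O(r^N)$ if $N\geq2$. Once the constants in these bounds are fixed, their data at $r$ lie in a set whose area tends to zero with $r$. On the other hand, the field \eqref{ode} has divergence $-\beta r/(mg^{m-1})<0$ in the variables $(G,J)$. Thus the flow from $r_0$ back to $r$ increases areas, and the claim follows.

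We can therefore choose an arc $g$ outside this null set and outside the countable set of Lemma \ref{lem.finite}, tangent to $V(\cdot,\bar s)$ at a point $\bar r>0$ with $V_s(\bar r,\bar s)\neq0$.

\medskip

\noindent\textbf{Step 2. Limit orbits are stationary.} We select $r_1<\bar r<r_2$ in $I$, treating each end of the arc as follows.
\begin{itemize}
\item At a transversal zero, we continue $g$ slightly as a solution to \eqref{ode} and stop at a point where $g<0$.
\item At an interface, we continue $g$ by zero and stop beyond it, at a point with $|r|>R_0$.
\item At an infinite end, we stop at a point with $|r|>R_0$.
\item If $r_-=0$, then $g$ is unbounded near $0$, and we stop at a point where $g>\sup v$.
\end{itemize}
For large $s$, Lemma \ref{lem.sturm} applies to $v$ and $g$ on $[r_1,r_2]$. Together with Lemma \ref{lem.finite}, it shows that the number $\mathcal Z(s)$ of sign changes of $v(s)-g$ in this interval is eventually finite and non-increasing.

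Suppose that $V_s(\bar r,\bar s)>0$, the other case being symmetric. By \eqref{tangent}, $V(\cdot,\bar s)-g$ has a strict local minimum, equal to zero, at $\bar r$. Choose $\delta$ small and then $\tau$ small, and consider the rectangle $|r-\bar r|\leq\delta$, $|s-\bar s|\leq\tau$. The function $V-g$ is positive on its top and lateral sides, and negative at $(\bar r,\bar s-\tau)$. The same is true for $v(\cdot,s_n+\cdot)-g$ when $n$ is large. Applying Lemma \ref{lem.sturm} on $[r_1,\bar r-\delta]$ and on $[\bar r+\delta,r_2]$, we obtain
$$
\mathcal Z(s_n+\bar s+\tau)\leq\mathcal Z(s_n+\bar s-\tau)-2
$$
for all large $n$, which is impossible.

Hence all limit orbits are stationary. By \eqref{lower}, the $\omega$-limit set $\omega$ of $v$ is a compact connected set of profiles.

\medskip

\noindent\textbf{Step 3. There is only one limit.} By symmetry, it suffices to show that all elements of $\omega$ agree on $[0,\infty)$. Suppose not. By connectedness they have uncountably many restrictions to $[0,\infty)$, so $R(\cdot)$ takes uncountably many values on $\omega$. Let $K_0\in[0,\infty]$ be the limit of $u(e_1,t)$ as $t\to T$, which exists by \eqref{mono}. Discarding countably many values of $R$, and using Lemma \ref{lem.origin}, we find $f_1,f,f_2\in\omega$ such that:
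\begin{itemize}
\item $R(f_1)<R(f)<R(f_2)$;
\item the arc of $f$ ending at $R(f)$ has the property in Lemma \ref{lem.finite};
\item either $f(0)>0$ or $K(f)\neq K_0$.
\end{itemize}
Let $U(x,t)=(T-t)^{-\alpha}f(x(T-t)^{\beta})$. If $f(0)>0$, we apply Lemma \ref{lem.sturm} to $u$ and $U$ in the whole space. If $f(0)=0$, then $U(e_1,t)\to K(f)\neq K_0$, so for $t$ near $T$ we can apply it in $\{|x|\geq1\}$ (in $\{x\geq1\}$ if $N=1$). In both cases, Lemma \ref{lem.finite} shows that the number of sign changes is finite at some time. Therefore the rightmost sign of $v(s)-f$ is eventually constant.

This sign is positive whenever $v(s)$ is close to $f_2$. Now choose $\rho$ and a small $\ell$ with $R(f_1)<\rho<\rho+\ell<R(f)$. By Step 2, $v$ stays arbitrarily close to $f_1$ on arbitrarily long and late time intervals. Lemma \ref{lem.front}, with $R_1=R_0+\ell$, shows that at the end of such an interval $v$ vanishes for $r\geq\rho+\ell$. The rightmost sign is then negative, a contradiction.

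Thus $v(s)$ converges uniformly to a profile $f$. The edge of the support converges from below by uniform convergence, and from above by Lemma \ref{lem.front} with $\ell$ arbitrarily small.
\end{proof}

\section{Blow-up sets}\label{sec.sets}

The first part of Theorem \ref{th.sets} rests on the dependence on $\sigma$ of the estimates in Section \ref{sec.est}.

\begin{proof}[Proof of Theorem \ref{th.sets}, part (a)]
Let $\sigma$ be so large that $\beta\leq1$ and $9C_0\beta^2\leq c_2/4$. By \eqref{upper}, Lemma \ref{lem.inner} applies with $q=1$, $\xi_0=1/2$ and $\delta=9C_0\beta^2$. It gives
\begin{equation}\label{cubic}
v^{m-1}(y,s)\leq18C_0\beta^2|y|^3+o(1) \qquad \text{as } s\to\infty,
\end{equation}
uniformly for $|y|\leq1/2$. Hence the lemma applies again with $q=1/\beta$ and a small enough $\xi_0$. This proves \eqref{locbound}.

For small $\sigma$, by equicontinuity it suffices to show that $\liminf_{s\to\infty}v(0,s)>0$. If this is false, there are exponents $\sigma_n\to0$ and corresponding limit orbits $V_n$ with $V_n(0,0)=0$. By \eqref{upper}, \eqref{lower} and (S2), a subsequence converges. In the original variables, the limit is a solution to $U_t=\Delta U^m+U^p$ for $t<0$. It satisfies $U(0,-1)=0$ and $U(\cdot,-1)\not\equiv0$, and its support shrinks to the origin as $t\to-\infty$.

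We now use Aleksandrov's reflection principle (see \cite{V}). Given $x\neq0$, consider the hyperplane bisecting the segment $[0,x]$. For very negative $t$, the support lies on the side of the origin. Comparing $U$ with its reflection, we get $U(x,-1)\leq U(0,-1)=0$. Since $x$ is arbitrary, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem.Sigma}
The set $\Sigma$ of exponents $\sigma>0$ admitting a radial profile with $f(0)=0$ and $K(f)=\infty$ is finite.
\end{lemma}

\begin{proof}
Part (a), applied to self-similar solutions, gives $\Sigma\subset[\sigma_0,\sigma_1]$. Multiplied by $X$, the field \eqref{syst} becomes polynomial, with coefficients analytic in $\sigma$. Besides $P_2$, it has the hyperbolic equilibrium $P_1=(0,-\beta,0)$, with eigenvalues $-(m-1)\beta$, $-(p-1)\beta$ and $\beta$. An orbit in $\{X,Z>0\}$ tends to $P_1$ exactly when the corresponding solution ends at an interface. One implication is \eqref{interf}. The other follows from the exponential decay of $X$, which is the derivative of $\ln r$ in the new time. So $\sigma\in\Sigma$ if and only if $\Gamma_{\sigma}$ tends to $P_1$.

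Let distinct $\sigma_n\in\Sigma$ converge to $\bar\sigma$. By Proposition \ref{prop.rates}, a subsequence of the profiles $f_n$ converges uniformly to a profile $f$. By continuous dependence of the unstable manifold of $P_2$, the orbit of $f$ is $\Gamma_{\bar\sigma}$. Lemma \ref{lem.front} gives $R(f_n)\to R(f)$. Fix $\bar r<R(f)$ close to $R(f)$. By \eqref{interf}, for large $n$ the orbit of $f_n$ stays in a prescribed small neighborhood of $P_1$ for all $r\geq\bar r$. So, for $\sigma=\sigma_n$, the point of $\Gamma_{\sigma}$ with $r=\bar r$ lies on the local stable manifold of $P_1$.

Local stable and unstable manifolds of hyperbolic equilibria of analytic fields are analytic, jointly with the parameters. The last condition is therefore the vanishing of an analytic function of $\sigma$, and it must hold in a whole neighborhood of $\bar\sigma$. Thus the set of accumulation points of $\Sigma$ is both open and compact. Hence it is empty.
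\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sets}, part (b)]
If $f(0)>0$, then $(T-t)^{\alpha}u(x,t)\to f(0)$ for every $x$. If $f(0)=0$, then $K=K(f)<\infty$, so $f^{m-1}=o(r^2)$ as $r\to0$. Lemma \ref{lem.inner} then applies to $v$ with $q=1/\beta$ and gives \eqref{locbound}.

Consider now the solutions $u_{\lambda}(x,t)=\lambda^{\alpha}u(\lambda^{-\beta}x,T+\lambda t)$, $t<0$. As $\lambda\to0$, they converge to $(-t)^{-\alpha}f(x(-t)^{\beta})$. They are bounded by $C(\lambda^{\beta}+|x|)^{\gamma}$, so they are locally equicontinuous up to $t=0$. Therefore $u_{\lambda}(e_1,0)\to K$, which is the claimed behavior of $u(x,T)$.
\end{proof}

\section{Instability of radial profiles}\label{sec.inst}

Shifting the blow-up time produces a positive eigenfunction of the linearized equation, with eigenvalue $1$. By \eqref{Xbound}, passing to the first spherical harmonic lowers this eigenvalue by less than $1/2$. To avoid linearizing at the free boundary, we express this idea through a test function.

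Let $f$ be a radial profile with $f(0)=0$, and let $R=R(f)$. Set $a=mf^{m-1}$, $b=pr^{\sigma}f^{p-1}$ and
$$
\mathcal L^*\psi=a\Delta\psi-\beta r\psi'+(b-\mu)\psi.
$$

\begin{lemma}\label{lem.test}
Given $\overline R>R$, there are $r_1\in(0,R/2)$, $\eta>0$ and a piecewise $C^2$ function $\psi\in C^1[r_1,\overline R]$ such that
$$
\psi(r_1)=0, \qquad \psi>0 \quad \text{and} \quad \mathcal L^*\psi\geq\tfrac34\psi+\eta \quad \text{in } (r_1,\overline R].
$$
\end{lemma}

\begin{proof}
By \eqref{star}, $w=\alpha f-\beta rf'\geq0$. Differentiating the self-similar solution in time, we find
$$
\Delta(aw)+\beta rw'-\alpha w+bw=w \qquad \text{in } (0,R).
$$
Since $w>0$ near $R$ and $w$ cannot have a double zero, $w>0$ in $(0,R)$. Let
$$
E(r)=\exp\int_{R/2}^r\frac{\beta\rho}{a(\rho)}\,d\rho, \qquad \psi_0=awE.
$$
The equations for $w$ and $f$ give $\mathcal L^*\psi_0=\psi_0$ and
$$
\psi_0=E\big(m\alpha f^m-\beta r(f^m)'\big), \qquad \psi_0'=E\big((1+\mu)(f^m)'+\beta r^{1+\sigma}f^p\big).
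$$
By \eqref{interf}, $q(r):=-r\psi_0'/\psi_0\to(1+\mu)/\beta$ as $r\to R$.

Take $r_2<R$ and put $q=q(r_2)$. Define $\psi_1=\psi_0$ for $r\leq r_2$, and $\psi_1=\psi_0(r_2)(r/r_2)^{-q}$ for $r\geq r_2$. Then $\psi_1\in C^1$. If $r_2$ is close enough to $R$, we have for $r>r_2$
$$
\frac{\mathcal L^*\psi_1}{\psi_1}=\frac{a\,q(q+2-N)}{r^2}+\beta q-\mu+b\geq\frac78.
$$
Now let $\psi=\psi_1-\delta$ with $\delta>0$. Then
$$
\mathcal L^*\psi-\tfrac34\psi\geq\tfrac18\psi_1+\delta\left(\tfrac34+\mu-b\right).
$$
Since $b\to0$ as $r\to0$, the right hand side is positive on $(0,\overline R]$ for small $\delta$. We may also assume that $\psi>0$ on $[R/2,\overline R]$. Finally, $\psi_1\leq\alpha af\to0$ as $r\to0$, so we can take for $r_1$ the last zero of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.inst}]
Let $H=\{x_1>0\}$ and $u^*(x,t)=u(x^*,t)$. By comparison, $u\geq u^*$ in $H$. We claim that the inequality is strict at every point of $H$ where $u>0$.

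Suppose that $u=u^*>0$ at $(\bar x,\bar t)$, with $\bar x\in H$. Let $\Omega$ be the component of $H\cap\{u(\bar t)>0\}$ containing $\bar x$. By the strong maximum principle, the equality spreads to $\Omega\times\{\bar t\}$, and then backwards in time at each $x\in\Omega$ as long as $u(x,t)>0$. By \eqref{mono} and \eqref{tilt}, this forces $u_0=0$ in $\Omega$. Let $M(t)=\max_{\overline\Omega}u(t)$ for $t\leq\bar t$. We have $u=0$ on $H\cap\partial\Omega$ and $u^*\leq u$ in $H$. So, when $M(t)>0$, it is attained at a local maximum of $u(t)$ in $\real^N$. Hence $M'\leq CM$, and $M(0)=0$ gives $M(\bar t)=0$. This contradiction proves the claim.

Assume now that $v(s)\to f$. The function $d=v-v^*$ has the sign of $y_1$ and solves
$$
d_s=\Delta(\tilde ad)+\beta y\cdot\nabla d-\alpha d+\tilde bd,
$$
where the difference quotients $\tilde a\geq0$ and $\tilde b$ converge uniformly to $a$ and $b$. Take $\psi$ from Lemma \ref{lem.test} with $\overline R>R_0$, and extend it by zero for $r<r_1$. We test the equation with $\Psi=\psi(r)y_1/r$. This is allowed, by mollification, because $d$ is continuous and
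$$
\Delta\Psi=\left(\Delta\psi-\frac{N-1}{r^2}\psi\right)\frac{y_1}{r}
$$
is a measure. The singular part of $\Delta\psi$, located at $r=r_1$, is non-negative. By \eqref{Xbound},
$$
\frac{(N-1)a}{r^2}\leq\frac{(N-1)(m-1)}{2(N(m-1)+2)}<\frac12.
$$
For large $s$, the errors coming from $\tilde a-a$ and $\tilde b-b$ are absorbed by $\eta$. Hence
$$
\frac{d}{ds}\int d\,\Psi\,dy\geq\frac14\int d\,\Psi\,dy.
$$
The integral is positive for large $s$, by the claim. So it is unbounded, which contradicts \eqref{upper} and \eqref{lower}.
\end{proof}

\section{Profiles supported in narrow cones}\label{sec.cone}

The plan is to tilt the weight as in \eqref{weight} and construct a profile for the tilted problem. We then show that it concentrates around $e_1$, uniformly as the tilt is removed.

Let $\theta\in[0,\pi]$ be the angle between $y$ and $e_1$. Let $\mathcal S$ be the class of continuous functions of $(r,\theta)$ that are non-increasing in $\theta$. Equivalently, a function is in $\mathcal S$ if it dominates its reflection in every half-space $H$ with $0\in\partial H$ and $e_1\in\overline H$. Since $h\in\mathcal S$, the comparison principle shows that the flow preserves $\mathcal S$. This class is familiar from the elliptic H\'enon equation, for which symmetry breaking was proved in \cite{SSW}.

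\begin{lemma}\label{lem.exist}
For every $\sigma>0$ and $\eps\in[0,1/2]$, the equation with weight $h$ has a profile in $\mathcal S$.
\end{lemma}

\begin{proof}
We obtain the profile as a limit of periodic orbits, a device used for example in \cite{EMR}. Let $\mathcal K$ be the set of non-negative functions $G=u_0^m\in\mathcal S$ such that
$$
\Delta G+hG^{p/m}\geq0, \qquad u_0^{m-1}\leq c_1\beta\rho_0(R_0-|y|)_+, \qquad \int G\geq\eta.
$$
Here $\eta=\eta(\sigma)>0$ is chosen so that the last condition follows from the first one together with \eqref{upper} and \eqref{lower}. This is possible by the mean value inequality. The set $\mathcal K$ is closed and bounded in the uniform norm, and it is convex because $p<m$. It is not empty: by \eqref{mono} and the proof of Proposition \ref{prop.rates}, it contains $V(0)^m$ for any limit orbit $V$ of a solution with datum in $\mathcal S$.

For $G\in\mathcal K$, the solution with datum $u_0$ is non-decreasing in time, so \eqref{upper} holds from the start. Its blow-up time $T$ lies between two positive constants, by local existence and Lemma \ref{lem.upper}. Shift $s$ so that $s=0$ corresponds to $t=0$. Then $v(y,0)=T^{\alpha}u_0(T^{-\beta}y)$, and thus
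$$
v^{m-1}(y,0)\leq c_1\beta\rho_0(R_1-|y|)_+, \qquad R_1=R_0\max\{1,T\}^{1+2\beta}.
$$
By Lemma \ref{lem.front} and the proof of Proposition \ref{prop.rates}, $v(s)$ satisfies \eqref{lower} and $v(s)^m\in\mathcal K$ for all
$$
s\geq S(T):=\frac{2(R_1-R_0)}{\beta\rho_0}.
$$

The blow-up time is continuous on $\mathcal K$. Indeed, let $G_n\to G$ and $T_n\to T_*$. On compact subintervals of $[0,T_*)$, the solutions $u_n$ and their supports are uniformly bounded. So they converge to $u$, and $T\geq T_*$. The lower bound in \eqref{lower} passes to the limit and gives $T=T_*$.

For $\tau>0$, the map $G\mapsto v(S(T)+\tau)^m$ is therefore continuous from $\mathcal K$ to itself, and it is compact by (S2). Schauder's theorem gives a fixed point. By scaling, each $v(s)$, taken as an initial datum, has blow-up time $1$. So the fixed point has $T=1$ and $S(T)=0$, and its orbit $v$ is $\tau$-periodic. These orbits are equicontinuous. As $\tau\to0$, a subsequence converges to a stationary solution whose $m$-th power is in $\mathcal K$.
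\end{proof}

For a profile $f\in\mathcal S$, let $\theta_f$ be the largest angle such that
$$
\max_{r}\,r^{\sigma}f^{p-1}(r,\theta_f)\geq\frac{1}{4(m-1)}.
$$
Such angles exist, since $hf^{p-1}\geq\alpha$ at a maximum point of $f$.

\begin{lemma}\label{lem.conc}
There is $C_1$ such that, for all large $\sigma$ and all $\eps\in(0,1/\sigma]$, every profile $f\in\mathcal S$ for the weight $h$ satisfies $\theta_f\leq C_1\beta$.
\end{lemma}

\begin{proof}
Otherwise there are $\sigma_n\to\infty$, $\eps_n\in(0,1/\sigma_n]$ and profiles $f_n$ such that $\theta_n:=\theta_{f_n}$ satisfies $\theta_n/\beta_n\to\infty$. We show that $f_n$ looks somewhere like a planar wave, and that the instability of this wave is incompatible with the tilt.

\medskip

\noindent\textbf{Step 1. A planar limit.} Define $\rho_n$ and $\ell_n$ by $\ell_n=\beta_n\rho_n$ and $\rho_n^{\sigma_n}\ell_n^{2\nu}=1$. Then $\rho_n\to1$ and $\beta_n\sigma_n\to1-\nu$. By \eqref{upper} and (S2), the functions $\ell_n^{-k}f_n(\ell_n\,\cdot)$ are uniformly bounded and equicontinuous. Also,
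\begin{equation}\label{scale}
r^{\sigma_n}f_n^{p-1}=(1+\beta_nz)^{\sigma_n}\big(\ell_n^{-k}f_n\big)^{p-1} \qquad \text{for } r=\rho_n(1+\beta_nz).
\end{equation}
By \eqref{upper} and \eqref{scale}, $f_n^{m-1}/\ell_n^2$ is uniformly small for large $z$. Lemma \ref{lem.front}, with $\rho=\rho_n(1+\beta_nz)$ for a fixed large $z$ and $\ell=\beta_n\rho/(4(m-1)C_0)$, then gives $\bar z$ such that $f_n=0$ for $r\geq\rho_n(1+\beta_n\bar z)$.

Along a subsequence, $\ell_n^{-k}f_n(\rho_n(1+\beta_nz),\theta_n/2+\beta_n\vartheta)$ converges locally uniformly in $(z,\vartheta)\in\real^2$. The limit is non-increasing in $\vartheta$, so it tends to a function $F(z)$ as $\vartheta\to\infty$. A diagonal argument gives unit vectors $\omega_n$, making an angle in $[\theta_n/2,3\theta_n/4]$ with $e_1$, such that
$$
F_n(z):=\ell_n^{-k}f_n(\rho_n\omega_n+\ell_nz)\to F(z_1) \qquad \text{locally uniformly in } \real^N.
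$$
Here $z$ is written in an orthonormal frame whose first vector is $\omega_n$ and whose second vector points in the direction of decreasing $\theta$. We have
$$
\Delta F_n^m+\partial_1F_n+\beta_nz\cdot\nabla F_n-\alpha_nF_n+h_nF_n^p=0,
$$
where the rescaled weight $h_n$ converges to $e^{(1-\nu)z_1}$. Hence
$$
(F^m)''+F'-\frac{F}{m-1}+e^{(1-\nu)z_1}F^p=0.
$$
On the ray through $\omega_n$, the quantity \eqref{scale} reaches the value $1/(4(m-1))$, and this can only happen for bounded $z$. So $F\not\equiv0$. By \eqref{star}, $e^{-z_1/(m-1)}F$ is non-increasing. Thus $F$ is bounded, and it is positive exactly on a half-line $(-\infty,R)$ with $R\leq\bar z$.

\medskip

\noindent\textbf{Step 2. A test function.} We repeat the proof of Lemma \ref{lem.test} with
$$
a=mF^{m-1}, \qquad b=pe^{(1-\nu)z_1}F^{p-1}, \qquad \mathcal L^*\psi=a\psi''-\psi'+\Big(b-\frac{1}{m-1}\Big)\psi.
$$
Let $w=F/(m-1)-F'\geq0$, $E=\exp\int^{z_1}a^{-1}$ and $\psi_0=awE$. As before, $\psi_0>0$ and $\mathcal L^*\psi_0=\psi_0$ on $(-\infty,R)$, and now
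$$
\psi_0=E\Big(\frac{m}{m-1}F^m-(F^m)'\Big), \qquad \psi_0'=E\Big(\frac{m}{m-1}(F^m)'+e^{(1-\nu)z_1}F^p\Big).
$$
As $z_1\to R$, the proof of \eqref{interf} gives $(F^m)'/F\to-1$, so $-\psi_0'/\psi_0\to m/(m-1)$. We continue $\psi_0$ by an exponential from a point close to $R$. This gives a $C^1$ function $\psi_1$ with $\mathcal L^*\psi_1\geq\frac78\psi_1$.

As $z_1\to-\infty$, both $b$ and $E$ tend to zero. Moreover, $(F^m)'+F$ is bounded, since it has a bounded derivative and bounded integrals over unit intervals. Thus $\psi_1\to0$. Subtracting a small constant, we obtain $\underline z<R$, $\eta>0$ and $\psi$ such that
$$
\psi(\underline z)=0, \qquad \psi>0 \quad \text{and} \quad \mathcal L^*\psi\geq\tfrac34\psi+\eta \quad \text{in } (\underline z,\bar z+1].
$$
We extend $\psi$ by zero for $z_1<\underline z$.

Fix $\delta>0$ with $(N-1)\delta^2\sup a\leq1/2$. For $z'=(z_2,\dots,z_N)$, let
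$$
\chi(z')=\sin(\delta z_2)\prod_{i\geq3}\cos(\delta z_i) \qquad \text{if } 0<\delta z_2<\pi \text{ and } |\delta z_i|<\pi/2 \text{ for } i\geq3,
$$
and let $\chi=0$ elsewhere. Then $\Delta\chi\geq-(N-1)\delta^2\chi$ as measures, and $z'\cdot\nabla\chi\leq\chi$. We set $\Psi=\psi(z_1)\chi(z')$.

\medskip

\noindent\textbf{Step 3. The contradiction.} Let a star now denote reflection in $\{z_2=0\}$. In the variable $y$, this hyperplane contains the origin, and $e_1$ lies strictly on the side $z_2>0$. On this side, $d_n=F_n-F_n^*\geq0$, and $h_n>h_n^*$ because $\eps_n>0$. Furthermore,
$$
\Delta(a_nd_n)+\partial_1d_n+\beta_nz\cdot\nabla d_n-\alpha_nd_n+b_nd_n=-(h_n-h_n^*)(F_n^*)^p,
$$
where the difference quotients $a_n\geq0$ and $b_n$ converge locally uniformly to $a$ and $b$. We test with $\Psi$, recalling that $F_n=F_n^*=0$ for $z_1\geq\bar z$. For large $n$,
$$
0>-\int(h_n-h_n^*)(F_n^*)^p\Psi\geq\int_{\{z_1>\underline z\}}d_n\chi\left[\mathcal L^*\psi-(N-1)\delta^2a\psi-o(1)\right]\geq0,
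$$
where $o(1)$ is uniform on the region that contributes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.cone}]
Let $\sigma$ be large, let $0<\eps\leq1/\sigma$, and let $f$ be given by Lemma \ref{lem.exist}. Put $Q=f^{m-1}$ and $\theta_1=C_1\beta$. The proof of \eqref{cubic} is valid for the weight $h$. Together with \eqref{upper} and Lemma \ref{lem.conc}, it gives
$$
Q\leq9C_0\beta^2|y|^2 \quad \text{in } \real^N, \qquad (m-1)hf^{p-1}\leq\frac12 \quad \text{for } \theta>\theta_1.
$$
Fix $c>0$ with $2mc+4mc/(m-1)<1/2$. Define $\theta_2\in(\theta_1,\pi/2)$ by $c\sin^2(\theta_2-\theta_1)=9C_0\beta^2$. Then $\theta_2\leq\Theta/\sigma$ for some $\Theta=\Theta(m,p,N)$.

For a unit vector $e\perp e_1$, let $l(y)=y_1\sin\theta_2-(y\cdot e)\cos\theta_2$. If $\theta\leq\theta_1$, then $l\geq|y|\sin(\theta_2-\theta_1)$, and so $Q\leq cl^2$. Suppose that $Q-cl_+^2$ has a positive maximum. At a maximum point we have $\theta>\theta_1$, $Q>cl_+^2$, $\nabla Q=2cl_+\nabla l$ and $\Delta Q\leq2c$. The equation for $Q$ then gives
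\begin{align*}
0&=mQ\Delta Q+\frac{m}{m-1}|\nabla Q|^2+\beta y\cdot\nabla Q-(1+2\beta)Q+(m-1)hf^{p-1}Q\\
&\leq Q\left(2mc+\frac{4mc}{m-1}-\frac12\right)<0,
\end{align*}
which is absurd. Hence $Q\leq cl_+^2$ for every $e$, and $f$ vanishes for $\theta\geq\theta_2$.

The angle $\theta_2$ and the bounds \eqref{upper}, \eqref{lower} do not depend on $\eps$. Letting $\eps\to0$ along a subsequence, we obtain a profile for the weight $|y|^{\sigma}$ supported in $\{\theta\leq\Theta/\sigma\}$. Finally, rotated copies of it with disjoint positivity sets can be added, since every power of their sum is the sum of their powers.
\end{proof}

\end{document}
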